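# Coherence of a room temperature magnon gas certified by its depletion from a hot spot

Claude

*Autonomous unpublished manuscript*

We derive how much spatial coherence a magnon gas must possess in order to be expelled from a heated spot. For a classical Gross-Pitaevskii field in quasi-equilibrium, with repulsion of any strength, a fractional depletion $f$ caused by a frequency shift of size $\Delta$ requires a single mode in the spot to hold at least $(k_BT/\hbar\Delta)\,\eta\,[1-\ln(1+f)/f]$ magnons, where $\eta$ is a correction for damping. The inequality holds for any shape of the spot and for coherent, collisional and diffusive transport alike. Its dependence on $f$ is optimal. It yields bounds on the coherence length and the local condensate fraction that need no calibration of the density. We also show that a diffusive gas without long-range order has a threshold density for depletion, so such a threshold does not establish dissipationless flow.

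A Bose gas is called condensed when one eigenvalue of its one-body density matrix is macroscopic [1]. For magnons in yttrium iron garnet (YIG) films at room temperature [2], Brillouin light scattering (BLS) usually records densities, and coherence must be inferred from them. Bozhko *et al.* [3] found that, above a threshold density, a laser-heated spot loses magnons faster than the cold film. They fitted the loss by rate equations with a supercurrent term and concluded that the magnons share a common phase. Sonin objected that spin diffusion had not been excluded [4]. The reply was that diffusion cannot produce a threshold [5]. Later work found Bogoliubov waves [6] and an effective repulsion [7], and showed that the demagnetizing field turns the spot into a frequency hill [8]. The models of Refs. [3, 6, 8] start from a condensate wave function, so they cannot tell how much coherence the depletion requires. Interference fringes [9] and phase-resolved microwave detection [10] reveal coherence by other means, and the compressibility of a photon gas is known to rise with degeneracy [11]. Here we prove an inequality that converts a depletion into a guaranteed amount of coherence, without assuming a condensate or fitting a transport model. The closest results known to us are Sokal's bound on a static response by the squared two-point function [12] and the entropic response inequality of Dechant and Sasa [13]. We build on both ideas to reach finite shifts, arbitrary times and a decaying gas.

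The magnons near the spectral minimum have occupation numbers of $10^3$ or more and can be treated as a classical field. As in Refs. [3, 6, 8], we use one complex envelope. We place it on a finite lattice, with the Hamiltonian (in frequency units)

$$H=\sum_{i<j}J_{ij}|C_i-C_j|^2+\sum_i\Big(\omega_in_i+\frac W2n_i^2\Big),\qquad n_i=|C_i|^2. \tag{1}$$

The couplings $J_{ij}\ge0$, the repulsion $W\ge0$ and the frequencies $\omega_i$ are otherwise arbitrary. Anisotropy, edges and static disorder are therefore included. The spot adds the term $N_V=\sum_iV_in_i$, where $V_i$ may have either sign and $\Delta=\max_i|V_i|$.

We assume that the unheated film is at each time in a Gibbs state $\pi\propto\exp[-\beta(H-\mu\sum_in_i)]$. Here $\beta=\hbar/k_BT$, and the spectral temperature $T$ and chemical potential $\mu$ may drift. Its one-body density matrix is $G_{ij}=\langle C_iC_j^*\rangle_\pi$. The distribution $\rho$ of the field in the heated film coincides with $\pi$ at $t=0$. We characterize the difference between the two films by

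$$Y=\langle N_V\rangle_\pi-\langle N_V\rangle_\rho,\qquad \mathcal N=\sum_i|V_i|G_{ii},\qquad f=Y/\mathcal N. \tag{2}$$

For a hill, $V\ge0$, the number $f$ is the relative deficit of the BLS signal weighted with the profile $V$.

The distribution $\rho$ may evolve through any sequence of Markov steps of two kinds.

(i) *Transport steps* act at fixed $\beta$ and $\mu$ and leave the heated equilibrium state, $\propto\pi e^{-\beta N_V}$, invariant. We take this state to be normalizable, which is automatic for $W>0$. The nonlinear Gross-Pitaevskii flow is such a step. So is any diffusion, scattering or reservoir exchange that obeys detailed balance.

(ii) *Background steps* describe loss and uniform feeding during a time $\delta t$. They carry the cold Gibbs state at $t$ into that at $t+\delta t$, and they satisfy $\delta Y\ge-\Gamma Y\delta t$, with $\Gamma$ the relaxation rate.

Rule (ii) is exact for uniform damping at $W=0$. For $W>0$ it is an assumption, expressing the quasi-stationarity argued for in Ref. [5]. Damping enters our result through a factor $\eta$, defined by

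$$\frac{\beta(t)Y(t)}{\eta}=\int_0^t\beta\,(dY+\Gamma Y\,dt'), \tag{3}$$

where the integral stands for the sum over steps. At constant $T$, $\eta$ is fixed by $\Gamma$ and the hot and cold BLS traces. It equals 1 without background steps, and it is at least $e^{-\Gamma t}$ in a free decay during which $f$ grows.

To measure coherence we use the matrix $K_{ij}=|V_i|^{1/2}G_{ij}|V_j|^{1/2}$, whose trace is $\mathcal N$. We write its largest eigenvalue as $\lambda=N_0\Delta$. Thus $N_0$ is the Penrose-Onsager condensate number of the cold film seen through the window $|V|/\Delta$. In particular, some normalized mode confined to the spot holds at least $N_0$ magnons on average. Our main result is that, whenever $f>0$,

$$\boxed{\;N_0\ \ge\ \frac{k_BT}{\hbar\Delta}\,\eta\,F(f),\qquad F(f)=1-\frac{\ln(1+f)}{f}.\;} \tag{4}$$

For a hill, $F$ can be replaced by the larger function

$$F_+(f)=1+\frac{(1-f)\ln(1-f)}{f}\ \ge\ \frac f2 . \tag{5}$$

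If the gas on the hill has reached equilibrium, then moreover

$$1-f\ \ge\ \exp(-N_0\hbar\Delta/k_BT). \tag{6}$$

Equation (6) is a barometric formula for a block of $N_0$ magnons. A shift with $\hbar\Delta\ll k_BT$ can empty the spot only by acting on very many magnons in one mode.

The derivation begins with a classical correlation inequality. In every Gibbs state of the form (1), $G_{ij}$ is real and non-negative, and

$$0\ \le\ \langle\mathrm{Re}\,C_iC_j^*;\,n_l\rangle\ \le\ G_{il}G_{lj}, \tag{7}$$

where the semicolon denotes a covariance. Positivity follows from Ginibre's theorem [14]. This states that, for planar spins $C_i=r_ie^{i\theta_i}$ with ferromagnetic pair couplings and arbitrary radial weights, the functions $r_ir_j\cos(\theta_i-\theta_j)$ have non-negative means and covariances.

The upper bound is the two-component Lebowitz inequality [15], whose short proof we recall. Take two independent copies $C=u+iv$ and $C'=u'+iv'$ of the field. At each site set

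$$a=\frac{u+u'}{\sqrt2},\quad b=\frac{u-u'}{\sqrt2},\quad c=\frac{v'+v}{\sqrt2},\quad d=\frac{v'-v}{\sqrt2}.$$

Then $n+n'=a^2+b^2+c^2+d^2$ and $n^2+n'^2=\tfrac12(n+n')^2+2(ab-cd)^2$. The joint weight is therefore a function even in every variable, multiplied by

$$\exp\Big[2\beta W\sum_ia_ib_ic_id_i+2\beta\sum_{i<j}J_{ij}(a_ia_j+b_ib_j+c_ic_j+d_id_j)\Big].$$

Expanding the exponential shows that every monomial has a non-negative mean. Hence

$$-2\langle u_iu_j;v_lv_m\rangle=\langle(a_ib_j+b_ia_j)(c_ld_m+d_lc_m)\rangle\ge0 .$$

The state is invariant under rotations and reflections of $(u,v)$. Every fourth cumulant of $u$ and $v$ thus either vanishes or is a sum of covariances of this type, and so is non-positive. The covariance in Eq. (7) is consequently at most its Wick value $G_{il}G_{lj}$.

We now use Eq. (7) to control large fluctuations of $N_V$. Consider the tilted states $\pi_s\propto\pi e^{-sN_V}$ with $s\ge0$, and the function

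$$\Phi(s)=\ln\big\langle e^{-s(N_V-\langle N_V\rangle_\pi)}\big\rangle_\pi .$$

It satisfies $\Phi(0)=0$ and $\Phi'(s)=\langle N_V\rangle_\pi-\langle N_V\rangle_{\pi_s}$. Tilting only changes the $\omega_i$, so Eq. (7) holds in each $\pi_s$. Let $K_s$ be the matrix $K$ evaluated in $\pi_s$, and $\lambda_s$ its largest eigenvalue. Since $\partial_sG_{ij}=-\sum_lV_l\langle\mathrm{Re}\,C_iC_j^*;n_l\rangle$, we have

$$|\partial_s(K_s)_{ij}|\le(K_s^2)_{ij},\qquad \Phi''\le\mathrm{tr}K_s^2\le\lambda_s\,\mathrm{tr}K_s . \tag{8}$$

The last step uses that $K_s$ is positive semidefinite. Its entries are also non-negative, so it has a non-negative leading unit eigenvector $e$. The function $\lambda_s$ is locally Lipschitz, and wherever it is differentiable,

$$\partial_s\lambda_s=e\cdot(\partial_sK_s)e\le e\cdot K_s^2e=\lambda_s^2,$$

as in the susceptibility bound of Glimm and Jaffe [16]. For $s\lambda<1$ this gives $\lambda_s\le\lambda/(1-s\lambda)$. Equation (8) also gives $\partial_s\mathrm{tr}K_s\le\lambda_s\mathrm{tr}K_s$, whence $\mathrm{tr}K_s\le\mathcal N/(1-s\lambda)$. Thus $\Phi''\le\mathcal N\lambda/(1-s\lambda)^2$, and two integrations yield

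$$\Phi(s)\le\frac{\mathcal N}{\lambda}\big[-\ln(1-s\lambda)-s\lambda\big]. \tag{9}$$

For a hill, every entry of $K_s$ is non-increasing in $s$ by Eq. (7), so $\lambda_s\le\lambda$. In this case $\langle N_V\rangle_{\pi_s}=\mathrm{tr}K_s$, and $\partial_s\mathrm{tr}K_s\ge-\lambda\,\mathrm{tr}K_s$. Therefore, for all $s\ge0$,

$$\langle N_V\rangle_{\pi_s}\ge\mathcal Ne^{-s\lambda},\qquad \Phi(s)\le\frac{\mathcal N}{\lambda}\big[s\lambda-1+e^{-s\lambda}\big]. \tag{10}$$

The first inequality at $s=\beta$ is Eq. (6).

To pass from equilibrium to dynamics, we bound the relative entropy $S=S(\rho\|\pi)=\int\rho\ln(\rho/\pi)$ from both sides. The definitions give

$$S(\rho\|\pi_s)=S-sY+\Phi(s). \tag{11}$$

The left-hand side is non-negative. Inserting Eq. (9) with $s\lambda=f/(1+f)$, we obtain

$$S\ \ge\ \frac{\mathcal N}{\lambda}\,[f-\ln(1+f)]=\frac{Y F(f)}{\lambda}. \tag{12}$$

For a hill, Eq. (10) with $s\lambda=-\ln(1-f)$ gives the same result with $F_+$ in place of $F$.

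For the upper bound, recall that relative entropy cannot increase when one Markov step is applied to both of its arguments [17]. A transport step preserves $\pi_\beta$, so Eq. (11) at $s=\beta$ gives $\delta S\le\beta\,\delta Y$. A background step maps $\pi$ to the next cold state, so $\delta S\le0\le\beta(\delta Y+\Gamma Y\delta t)$. Summing over the steps, starting from $S=0$, we find

$$S\le\beta Y/\eta . \tag{13}$$

Equations (12) and (13) imply $\beta\lambda\ge\eta F(f)$, and $\beta\lambda\ge\eta F_+(f)$ for a hill. This proves Eqs. (4) and (5). The repulsion $W$ has dropped out entirely.

For $W=0$, Eq. (4) extends to any magnon spectrum, including both spectral minima and all thickness modes. The Gaussian integral then gives $\Phi=\sum_\kappa[s\kappa-\ln(1+s\kappa)]$, where $\kappa$ runs over the eigenvalues of $G^{1/2}VG^{1/2}$. These obey $|\kappa|\le\lambda$ and $\sum|\kappa|\le\mathcal N$. Each term is at most $-\ln(1-s|\kappa|)-s|\kappa|$, and convexity again gives Eq. (9).

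No larger function can replace $F$ in Eq. (4). To see this, take $M$ uncoupled sites with $W=0$, $V_i=-\Delta$ and $m=\omega_i-\mu>\Delta$, so that $\beta\lambda=\Delta/m$. Let $x$ be the total magnon number divided by its mean in the heated equilibrium. In that state $x$ is an average of $M$ unit exponential variables, with large-deviation rate $I(x)=x-1-\ln x$. Rescale all amplitudes so that the $p$-quantile of $x$ goes to its $(1-p)$-quantile. This preserves the heated equilibrium and is therefore a transport step.

As $M\to\infty$, the cold state concentrates at $x_0=1-\Delta/m$. By Cramér's theorem it is mapped to the point $x_0(1+f)>1$ with the same rate $I$. Equality of the rates reads $x_0f=\ln(1+f)$, that is, $F(f)=\beta\lambda$. Every $f>0$ occurs as $\Delta/m$ ranges over $(0,1)$.

This step is artificial, but for small $f$ the Gross-Pitaevskii flow itself saturates the bound. For two sites with coupling $J$, $W=0$ and $V=\pm\Delta$, the matrix $G$ precesses as a Bloch vector. After half a period,

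$$f=\frac{2\Delta J^2}{(m+J)(J^2+\Delta^2)},\qquad \beta\lambda=\frac\Delta m .$$

For $\Delta\ll J\ll m$ we get $F(f)\simeq f/2\simeq\beta\lambda$.

Equation (4) contains the spectral temperature, which is hard to measure. In a uniform film its absolute value can be eliminated. Consider a periodic rectangular lattice with even sides, $M$ sites and nearest-neighbour couplings. Its dispersion $\epsilon_{\mathbf k}$ reduces to $D_xk_x^2+D_yk_y^2$ at long wavelengths. The infrared bound [18] states that the momentum distribution obeys $\hat G(\mathbf k)\le1/(\beta\epsilon_{\mathbf k})$ for all $\mathbf k\ne0$, whatever $\mu$ and $W$ are. Since $G_{ij}\ge0$, the largest eigenvalue of $G$ is $\hat G(0)$, and so $\hat G(0)\ge N_0$. Combining this with Eq. (4) gives

$$\frac{\hat G(\mathbf k)}{\hat G(0)}\le\frac{\Delta}{\eta F\epsilon_{\mathbf k}}\simeq\frac1{k_x^2\ell_x^2+k_y^2\ell_y^2},\qquad \ell_\alpha=\sqrt{\frac{\eta FD_\alpha}{\Delta}} . \tag{14}$$

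The momentum distribution thus has a peak of half width at most $\sqrt2/\ell_\alpha$. If it is a Lorentzian, its coherence length is at least $\ell_\alpha$.

The same argument bounds the condensate fraction in the spot, $\lambda/\mathcal N$. Put $A=\sum_j|V_j|$ and $p_{\mathbf k}=A^{-1}\sum_j|V_j|e^{i\mathbf k\cdot\mathbf r_j}$. The trial vector $|V_j|^{1/2}$ gives $\lambda\ge(A/M)\sum_{\mathbf k}\hat G|p_{\mathbf k}|^2$, while $\mathcal N=(A/M)\sum_{\mathbf k}\hat G$. The term $\mathbf k=0$ cancels in the difference, and the infrared bound gives $\mathcal N-\lambda\le\Sigma/\beta$, with $\Sigma$ defined below. Hence

$$\frac{\lambda}{\mathcal N}\ \ge\ \frac{\eta F}{\eta F+\Sigma},\qquad \Sigma=\frac AM\sum_{\mathbf k\ne0}\frac{1-|p_{\mathbf k}|^2}{\epsilon_{\mathbf k}} . \tag{15}$$

The number $\Sigma$ depends only on the spot profile and the dispersion. Equations (14) and (15) require neither the absolute density, nor the absolute temperature, nor $W$. For a hill they hold with $F_+$.

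It is equally important to know what the depletion does not imply. Take an ideal two-dimensional gas with a parabolic band of width $\Omega$ and a chemical potential lying $m>0$ below the band bottom. Its density is

$$n=n_T\ln(1+\Omega/m),\qquad n_T=\big(4\pi\beta\sqrt{D_xD_y}\big)^{-1}.$$

It has finite coherence lengths $\sqrt{D_\alpha/m}$ and no long-range order. Let it relax by diffusion around a flat hill. In the limit of a wide hill, the stationary density $n_h$ at the centre follows by replacing $m$ with $m+\Delta$, so that

$$n-n_h=n_T\ln\Big[1+\frac{\Omega\Delta}{m(m+\Delta+\Omega)}\Big].$$

Define $n_{\rm cr}=n_T\ln(1+\Omega/\Delta)$. Using $n_h<n_{\rm cr}$ and $\Omega/m<e^{n/n_T}$, we find

$$\max(0,\,n-n_{\rm cr})\ \le\ n-n_h\ \le\ n_T\ln\big[1+e^{(n-n_{\rm cr})/n_T}\big]. \tag{16}$$

The excess above $n_{\rm cr}$ is expelled, whereas below $n_{\rm cr}$ the depletion is exponentially small. For $\Omega/2\pi=100$ MHz and $\Delta/2\pi=550$ kHz, $n_{\rm cr}\simeq5.2\,n_T$, and halving the shift raises it by only 13%. A threshold that hardly depends on the heating therefore arises in purely diffusive transport, contrary to the argument of Ref. [5]. It marks the density at which the coherence length passes $\sqrt{D_\alpha/\Delta}$, the scale that appears in Eq. (14). The Bogoliubov waves of Ref. [6] are separate evidence and are unaffected by this example.

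To indicate magnitudes, we take a hill with $f=\eta=1/2$ at $T=300$ K, for which $\eta F_+\simeq0.15$. These values are illustrative and are not extracted from data. With the shift $\Delta/2\pi=550$ kHz used in Ref. [3] and $D_x=7.4\ \mathrm{cm^2/s}$ [6], the bounds are $N_0\ge1.7\times10^6$ and $\ell_x\simeq5.7\ \mu$m. This occupation is over a thousand times the thermal one, and the length is comparable to the $10\ \mu$m spot radius. For the 80 MHz shift measured in Ref. [8], the same $f$, $\eta$ and $D_x$ give only $1.2\times10^4$ and $0.5\ \mu$m. Weak heating thus provides the stronger test.

An application to data needs the true profile $V$, including the demagnetizing field, and a BLS signal weighted with that profile. It also rests on the assumptions made above: the cold gas is in quasi-equilibrium, and the spot acts only by shifting the frequency. For interacting magnons, our proof does not cover long-range dipolar forces or the two spectral minima treated as separate fields.

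In summary, we have turned the inference from hot-spot depletion to phase coherence into an inequality that is optimal in its dependence on the depletion and is non-perturbative in both the frequency shift and the repulsion. It remains valid if the transport is diffusive, so Sonin's alternative does not remove the need for coherence. The threshold in the depletion, on the other hand, occurs without long-range order and cannot by itself identify a dissipationless current. Within the model (1), two relative density measurements and a known frequency profile suffice to place lower bounds on the coherence length and the local condensate fraction of a magnon gas.

---

[1] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[2] S. O. Demokritov *et al.*, Nature **443**, 430 (2006).

[3] D. A. Bozhko *et al.*, arXiv:1503.00482; Nat. Phys. **12**, 1057 (2016).

[4] E. B. Sonin, arXiv:1607.04720.

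[5] D. A. Bozhko *et al.*, arXiv:1608.01813.

[6] D. A. Bozhko *et al.*, Nat. Commun. **10**, 2460 (2019); arXiv:1808.07407.

[7] I. V. Borisenko *et al.*, Nat. Commun. **11**, 1691 (2020).

[8] M. R. Schweizer *et al.*, Appl. Phys. Lett. **124**, 092402 (2024).

[9] P. Nowik-Boltyk *et al.*, Sci. Rep. **2**, 482 (2012).

[10] M. Koster *et al.*, Nat. Phys. **22**, 1430 (2026).

[11] E. Busley *et al.*, Science **375**, 1403 (2022).

[12] A. D. Sokal, Phys. Lett. A **71**, 451 (1979).

[13] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[14] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970); F. Dunlop, Commun. Math. Phys. **49**, 247 (1976).

[15] J. L. Lebowitz, Commun. Math. Phys. **35**, 87 (1974); J. L. Monroe, J. Math. Phys. **16**, 1809 (1975).

[16] J. Glimm and A. Jaffe, Phys. Rev. D **10**, 536 (1974).

[17] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

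[18] J. Fröhlich, B. Simon, and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
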